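\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chara}{char}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cone}{\mathrm{C}_1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
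\newcommand{\GG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\newcommand{\Ag}{\overline{\mathcal A}_g}

\title{Torelli's theorem for stable curves over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A(C)$ be the stable semi-abelic pair given by the canonical compactified Jacobian of a nodal curve $C$. Over an algebraically closed field of characteristic zero, Abreu, Pacini and Pagani showed that each isomorphism $A(C)\cong A(C')$ identifies the canonical models of $C$ and $C'$. We extend this to all characteristics and then to families. For stable curves without separating nodes, over bases on which $2$ is invertible, we find the exact condition on the fibers under which the conclusion holds scheme-theoretically.

The main step is to compute the completed local ring of the compactified Torelli locus at every stable curve without separating nodes, in characteristic different from $2$. It is the ring of invariants of an explicit Stanley--Reisner ring under a group generated by hyperelliptic involutions. In particular it is seminormal. This extends the local Torelli theorem of Oort and Steenbrink to the boundary.
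\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History, motivation and goal}

By Torelli's theorem, two smooth projective curves over an algebraically closed field are isomorphic as soon as their principally polarized Jacobians are. This describes the Torelli morphism on points. Its infinitesimal structure was found by Oort and Steenbrink \cite{OS}. In characteristic different from $2$, every function on the deformation space of a nonhyperelliptic curve comes from the deformation space of its Jacobian. For a hyperelliptic curve, the functions that do so are the invariants of the hyperelliptic involution. It follows that the map of coarse moduli spaces is an immersion in characteristic zero. Hyperelliptic curves behave differently in characteristic $2$; see \cite{OS,Lan}.

For a nodal curve $C$ of genus $g$, Alexeev \cite{Ale02,Ale04} replaced the Jacobian by the stable semi-abelic pair
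\[
A(C)=\bigl(J(C)\curvearrowright\overline{P^{g-1}_C},\,\Theta(C)\bigr),
\]
and obtained a morphism $\bar t_g\colon\Mg\to\Ag$ to the moduli stack of such pairs. For $g\ge3$ it has positive-dimensional fibers along the locus of curves with a separating node. Elsewhere it has finite fibers but need not be injective, as Vologodsky showed \cite{Vol}. Caporaso and Viviani \cite{CV} determined its fibers as sets. Abreu, Pacini and Pagani \cite[Theorem~A]{APP} made this functorial by extending Andreotti's argument \cite{And}. They proved that, over an algebraically closed field of characteristic zero, the differential of any isomorphism $A(C)\cong A(C')$ identifies the canonical models, together with their distinguished points.

These results on $\bar t_g$ concern points with values in a field. There is also an infinitesimal Torelli theorem for irreducible Gorenstein curves, for deformations that do not smooth the singularities \cite{RZ}. Our goal is to prove the theorem of \cite{APP} over a base that may be nonreduced and of mixed characteristic, and along which nodes may be smoothed. This requires knowing both how $\bar t_g$ ramifies and how the different branches of its image meet.

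\subsection{Overview of the results}

Let $C$ be a connected nodal curve over an algebraically closed field $k$, and put $E_C=H^0(C,\omega_C)$. Normalize the separating nodes of $C$ and keep the connected components of positive genus. The canonical map is a morphism from the resulting curve to $\PP(E_C^\vee)$. The \emph{canonical triple} $\Can(C)$ of \cite{APP} records its image, the images of the nodes, and the remaining branch points. An isomorphism $\alpha=(\alpha_G,\alpha_P)\colon A(C)\to A(C')$ induces a map $\alpha^*\colon E_{C'}\to E_C$ on invariant differentials, hence a projectivity $\PP(\alpha)\colon\PP(E_C^\vee)\to\PP(E_{C'}^\vee)$.

We call a curve \emph{$2$-connected} if it is stable of genus $g\geq2$ and has no separating nodes. For a family $\CC$ of such curves, the \emph{canonical model} $\widehat\CC$ is the scheme-theoretic image of the relative canonical map. An \emph{honest hyperelliptic subcurve} $Z$ of a $2$-connected curve $C$ is the union of the components not contracted by a morphism $C\to\PP^1$ of total degree $2$. An \emph{elliptic bridge} is a connected subcurve of genus one that meets the rest of $C$ in two points. Consider the following condition.
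\begin{itemize}
\item[$(*)$] Either $g=2$, or every honest hyperelliptic subcurve of $C$ is an elliptic bridge and $C$ is not the union of two elliptic bridges.
\end{itemize}

\begin{thma}[Theorems~\ref{thm:field} and \ref{thm:base}]\leavevmode
\begin{itemize}
\item[(i)] Let $C,C'$ be connected nodal curves over an algebraically closed field of any characteristic. For every isomorphism $\alpha\colon A(C)\to A(C')$, the projectivity $\PP(\alpha)$ is an isomorphism $\Can(C)\to\Can(C')$.
\item[(ii)] Let $\CC,\CC'$ be stable curves over a locally noetherian $\mathbb Z[1/2]$-scheme. Suppose that the geometric fibers of $\CC$ are $2$-connected and satisfy $(*)$. For every isomorphism $\alpha\colon A(\CC)\to A(\CC')$, the projectivity $\PP(\alpha)$ carries the subscheme $\widehat\CC$ onto $\widehat\CC'$.
\item[(iii)] Condition $(*)$ is optimal. If $\chara k\ne2$ and a $2$-connected curve $C$ violates $(*)$, the conclusion of \textup{(ii)} fails for some $\CC,\CC',\alpha$ over $k[\epsilon]$, with $\CC$ a deformation of $C$.
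\end{itemize}
\end{thma}

Parts (ii) and (iii) follow from a result that needs no condition on hyperelliptic subcurves. Let $C$ be $2$-connected and $\chara k\neq2$. The curves whose pair is isomorphic to $A(C)$ are obtained by changing the way in which the branches at the nodes of $C$ are matched. We call the matchings that occur \emph{regluings}; Definition~\ref{def:regluing} lists them. Let $R_0$ be the universal deformation ring of the normalization $C^\nu$, marked with the branches. Take a variable $t_{ab}$ for each pair of branches matched by some regluing, and set
\begin{equation}\label{eq:R}
R=R_0[[t_{ab}]]\big/\bigl(t_{e_1}\cdots t_{e_r}\ :\ \text{no regluing contains all the pairs }e_1,\dots,e_r\bigr).
\end{equation}
Each honest hyperelliptic subcurve $Z$ has an involution $\iota_Z$, and $N=\prod_Z\langle\iota_Z\rangle$ acts on $R$. By the \emph{Torelli locus} we mean the scheme-theoretic image of $\bar t_g$.

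\begin{thmb}[Theorem~\ref{thm:local}]
Let $C$ be a $2$-connected curve over an algebraically closed field of characteristic different from $2$. The completed local ring of the Torelli locus at $A(C)$ is $R^N$. In particular, it is seminormal, and its branches correspond to the $N$-orbits of regluings.
\end{thmb}

Thus two deformations of regluings of $C$ induce the same deformation of $A(C)$ exactly when the elements of $R^N$ take the same values on them. For smooth $C$ this is the theorem of Oort and Steenbrink. If $C$ consists of two general curves of genus at least $2$ meeting at two general points, the ring is $R_0[[t_1,\dots,t_4]]/(t_1,t_2)(t_3,t_4)$. The Torelli locus then has two smooth branches, which meet in codimension two.

For an honest hyperelliptic subcurve $Z$, define $g_Z$ by $\deg\omega_C|_Z=2g_Z-2$. The $\Cone$-sets of \cite{CV} are recalled in Section~\ref{sub:C1}.

\begin{thmc}[Corollaries~\ref{cor:kernel}, \ref{cor:isom} and \ref{cor:coarse}]\leavevmode
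\begin{itemize}
\item[(i)] If $C$ is $2$-connected and $\chara k\neq2$, the kernel of $d\bar t_g$ at $C$ has dimension $h+\sum_Z(g_Z-2)$. Here $h$ counts the $\Cone$-sets of two nodes that join two distinct honest hyperelliptic subcurves.
\item[(ii)] Let $\CC,\CC'$ be stable curves over a locally noetherian $\mathbb Z[1/2]$-scheme. If the geometric fibers of $\CC$ are nonhyperelliptic with $3$-edge-connected dual graph, there is an isomorphism of schemes
\[
\Isom(\CC,\CC')\times\{\pm1\}\cong\Isom(A(\CC),A(\CC')).
\]
\item[(iii)] In characteristic zero, the map of coarse spaces $\overline M_g\to\overline A_g$ is an immersion on the locus of curves with $3$-edge-connected dual graph. For $g\le4$ it is an immersion on the whole locus of $2$-connected curves.
\end{itemize}
\end{thmc}

Separating nodes and characteristic $2$ are covered by Theorem~A(i) only. We do not determine the local structure of the Torelli locus in those cases.

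The proof has three steps. Like \cite{And,APP} it starts from the Gauss map of the theta divisor, but it uses the unramified fibers instead of the branch locus. This viewpoint goes back to the work of Lie and Wirtinger on translation hypersurfaces; see \cite{Lit}.

In the first step (Section~\ref{sec:gauss}) we identify a general Gauss fiber with the set of bases of the matroid of a canonical divisor. The self-duality of such configurations is classical; see \cite{EP,GHSV}. Modulo constants, the generic fiber is the vertex set of the matroid polytope. Its edges recover all components of the curve at once, including those with linear canonical image.

In the second step (Section~\ref{sec:model}) we glue the deformation spaces of all regluings into $\Spec R$ and map it to the deformation space of $A(C)$. The idea of comparing differentials on two regluings by changing signs is taken from \cite{CV,APP}. Differentiating the Gauss map gives explicit functions on the deformation space of $A(C)$, which are differences of residues.

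In the third step (Section~\ref{sec:generators}) we show that these functions generate $R^N$. They separate invariant tangent vectors, and their $2\times2$ minors supply the generators of higher degree.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field and $\epsilon^2=0$. We write $\PP(V)$ for the space of lines in $V$.

\subsection{Compactified Jacobians}

We use the following published results.
\begin{itemize}
\item[(J1)] The stack $\Ag$ is algebraic, proper over $\mathbb Z$, and has finite diagonal \cite[Section~5.10]{Ale02}. The assignment $\CC\mapsto A(\CC)$ defines the morphism $\bar t_g$, the theta divisor being given by the determinant of cohomology \cite[Section~5]{Ale04}. Serre duality gives an automorphism $-1$ of $A(\CC)$ that acts on the Jacobian by inversion.
\item[(J2)] If $C$ is $2$-connected, the open orbits of $\overline{P_C^{g-1}}$ are the varieties $\Pic^{\underline d}C$ with $\underline d$ \emph{stable}. This means that $|\underline d|=g-1$ and $d_Y\ge g_Y$ for every connected subcurve $Y\subsetneq C$. The theta divisor meets each open orbit in an irreducible divisor. Its general point is $\OO_C(D)$, with $D$ effective and supported on the smooth locus, and $h^0(\OO_C(D))=1$ \cite[Theorem~3.1.2 and Proposition~3.2.1]{Cap}.
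\item[(J3)] For any connected nodal $C$ we have $A(C)=\prod_iA(C_i)$. The $C_i$ are the stabilizations of the connected components of positive genus of the normalization at the separating nodes \cite[Remark~1.3.1 and Corollary~1.3.3]{CV}.
\item[(J4)] Two smooth $2$-pointed curves of positive genus can be glued along their marked points in two ways. The two resulting curves have isomorphic pairs \cite[Theorem~2.1.7]{CV}.
\end{itemize}
We identify $E_C$ with the invariant differentials on $J(C)$ by pulling back along Abel maps.

\subsection{$\Cone$-sets and differentials}\label{sub:C1}

The dualizing sheaf of a connected nodal curve of positive genus without separating nodes has no base points (compare \cite[Theorem~D]{Cat}). Indeed, each node lies on a cycle of the dual graph. A smooth base point would give a morphism of degree one to $\PP^1$, and every node on its component would be separating.

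Let $C$ be $2$-connected, and let $H\subset C^\nu$ be the set of \emph{branches}, that is, of points over the nodes. We view $E_C$ as a space of differentials on $C^\nu$ with at most simple poles along $H$.

Two nodes belong to the same \emph{$\Cone$-set} if they lie on the same cycles of the dual graph. The normalization of $C$ at a $\Cone$-set $S$ has $|S|$ connected components, which we call the \emph{sides} of $S$. They have positive genus and no separating nodes, the nodes of $S$ join them in a cycle, and every other $\Cone$-set lies in a single side \cite[Sections~2.1 and~2.2]{CV}.

Let $H_S$ be the set of branches over $S$. A branch $a\in H_S$ lies on a side $Y_a$, which contains exactly one other element $a^*$ of $H_S$. The functionals $\res_a$ on $E_C$ are nonzero. Two of them are proportional exactly when the branches lie in the same $H_S$, and then they agree up to sign. Moreover,
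\begin{equation}\label{eq:res}
\res_{a^*}=-\res_a,\qquad\ker(\res_a)=\bigoplus_{Y\text{ side of }S}E_Y .
\end{equation}
In particular, at each branch there are differentials in $E_C$ of order $-1$ and of order $0$.

We call $\omega\in E_C$ \emph{simple} if its zero scheme consists of $2g-2$ distinct smooth points.

\begin{lemma}\label{lem:simple}
The canonical map $\varphi$ of $C$ is finite, and generically unramified on each component. A general differential is simple, and a general point of any component is a zero of a simple differential. At every smooth point, some differential vanishes to order exactly $1$ or $2$.
\end{lemma}

\begin{proof}
The sheaf $\omega_C$ is ample and has no base points, so $\varphi$ is finite. If $C$ is smooth, it is classical that $\varphi$ is separable. Otherwise each component of $C^\nu$ contains a branch, where the canonical map is unramified by the remark following \eqref{eq:res}. A dimension count now shows that a general differential is simple. For a component $X$, the pairs $(p,\omega)\in X\times E_C$ with $\omega(p)=0$ form an irreducible variety dominating both factors. This gives the assertion about general points.

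Suppose that no differential vanishes to order $1$ or $2$ at $p$. By Riemann--Roch there are functions on $C$, regular away from $p$, with poles of order $2$ and $3$. Hence all pole orders $\geq2$ occur, and no differential vanishes to a finite positive order at $p$. Then $\varphi$ contracts the component through $p$, which is impossible.
\end{proof}

\subsection{Honest hyperelliptic subcurves}

Assume here that $\chara k\ne2$. Let $Z$ be the honest hyperelliptic subcurve defined by a morphism $\mu\colon C\to\PP^1$ of degree $2$. Then $Z^\nu$ is irreducible or is a disjoint union of two lines. Let $\iota_Z$ be the covering involution of $Z^\nu$, extended by the identity to $C^\nu$. We say that $Z$ and a $\Cone$-set $S$ are \emph{incident} if $|S|\ge2$ and $Z^\nu$ meets $H_S$. Most of the next lemma is due to Catanese \cite[Theorem~F]{Cat}. We prove it in the form we need.

\begin{lemma}\label{lem:hyp}\leavevmode
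\begin{itemize}
\item[(i)] On $Z^\nu$ we have $\iota_Z^*\eta=-\eta$ for all $\eta\in E_C$, and $\iota_Z(a)=a^*$ for all branches $a$. The curve $Z$ lies in a single side of each $\Cone$-set.
\item[(ii)] Distinct smooth points with the same canonical image are exchanged by some $\iota_Z$. The same holds for $a,a^*\in H_S$ if $|S|\geq2$ and $E_{Y_a}$ does not separate them.
\item[(iii)] The involution $\iota_Z$ depends only on $Z$. Distinct honest hyperelliptic subcurves have no common component.
\item[(iv)] For $S$ incident with $Z$ at $a,a^*$, the sides of $S$ other than $Y_a$ form a connected component of $\overline{C\setminus Z}$. All its connected components arise in this way.
\item[(v)] The incidence graph of honest hyperelliptic subcurves and $\Cone$-sets is a forest.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The trace of $\eta$ under $Z^\nu\to\PP^1$ has at most simple poles. Its residues vanish, by the conditions at the nodes and the residue theorem on the contracted components. So the trace is zero and $\iota_Z^*\eta=-\eta$. It follows that $\iota_Z(a)$ is a branch with residue functional $-\res_a$. Thus it differs from $a$ and lies in the same $H_S$. A general element of $E_Y$ is nonzero on exactly the components of the side $Y$, so $\iota_Z$ preserves every side. This proves (i).

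(ii) Riemann--Roch gives a function on $C$, respectively on $Y_a$, whose poles are simple and lie at the two given points. In the second case we extend it to $C$ by the constant $\infty$.

(iii) Let $p$ be a general point of a common component of $Z$ and $Z'$. If $q=\iota_Z(p)$ and $r=\iota_{Z'}(p)$ were distinct, they would be exchanged by some $\iota_{Z''}$. Near $q$ we would have $\iota_{Z''}=\iota_{Z'}\iota_Z$, because both maps preserve $\varphi$, which is unramified at $r$. But the first multiplies differentials by $-1$ and the second by $1$. Hence $q=r$, so $Z=Z'$ and the involutions agree.

(iv) The union of these sides is connected and meets the rest of $C$ only at the nodes under $a$ and $a^*$. Conversely, each connected component of $\overline{C\setminus Z}$ is attached at a branch of $Z^\nu$, and its $\Cone$-set has at least two elements by (i).

(v) Fix $S$. Every other vertex of the graph lies in one side of $S$, and adjacent ones lie in the same side. The neighbors of $S$ lie in different sides by (iii). So no cycle passes through $S$.
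\end{proof}

\section{Gauss maps and their fibers}\label{sec:gauss}

\subsection{The matroid of a canonical divisor}

Let $C$ be $2$-connected, in any characteristic. Let $\omega$ be simple, with zero set $\Delta$. Evaluation embeds $W=E_C/k\omega$ in $\bigoplus_{p\in\Delta}\omega_C|_p$ and defines a matroid of rank $g-1$ on $\Delta$. Its \emph{bases} are the subsets $D$ with $g-1$ elements and $h^0(\OO_C(D))=1$.

We call the connected components of this matroid \emph{blocks}. They form the finest partition $\Delta=\coprod\Pi$ for which $W$ is the direct sum of its projections $W_\Pi$. Recall that distinct points $p,q$ lie in the same block exactly when there are bases $D,D'$ with $D-D'=p-q$. For $p\in\Delta$ define a symmetric bilinear form of rank one on $E_C$ by
\begin{equation}\label{eq:rho}
\rho_p(\eta,\eta')=\res_p(\eta\eta'/\omega).
\end{equation}

\begin{lemma}\label{lem:matroid}
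For $(n_p)\in k^\Delta$, we have $\sum n_p\rho_p=0$ if and only if $n$ is constant on each block. A basis $D$ contains half of each block $\Pi$, and replacing $D\cap\Pi$ by $\Pi\setminus D$ gives another basis.
\end{lemma}

\begin{proof}
The sum of the residues \eqref{eq:rho} defines a nondegenerate diagonal form on $\bigoplus_p\omega_C|_p$. By the residue theorem $W\subseteq W^\perp$, and equality follows by counting dimensions. So $\sum n_p\rho_p=0$ if and only if multiplication by $n$ preserves $W$. This means that the level sets of $n$ are unions of blocks.

Each $W_\Pi$ is likewise its own orthogonal in $\bigoplus_{p\in\Pi}\omega_C|_p$, so it has dimension $|\Pi|/2$. If it is complementary to a coordinate subspace, then it is complementary to the orthogonal coordinate subspace. This gives the last assertion.
\end{proof}

Let $\Theta^\circ$ be the smooth locus of the theta divisor in the union of the open orbits. The Gauss map $\GG\colon\Theta^\circ\to\PP(E_C)$ sends a point to the invariant differential that annihilates its tangent space.

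Suppose that $\GG$ is \'etale at $L$ and $\GG(L)=[\omega]$. Differentiate the local inverse of $\GG$ along $\omega-\epsilon\eta$, and evaluate $\eta'$ on the result. This defines a bilinear form $\beta_L(\eta,\eta')$ that depends only on $L$, $\omega$ and the pair. The same definitions apply to any deformation of the pair over a complete local ring.

\begin{proposition}\label{prop:gauss}
The fiber $\GG^{-1}[\omega]$ consists of the line bundles $\OO_C(D)$ with $D$ a basis. The map $\GG$ is \'etale at these points, and
\[
\beta_{\OO_C(D)}=\sum_{p\in D}\rho_p.
\]
This formula also holds for any deformation of $(C,\omega)$ over a complete local ring. Moreover, $\GG$ is dominant on the theta divisor of each open orbit.
\end{proposition}

\begin{proof}
Let $D$ be a basis and $Y\subsetneq C$ a connected subcurve. Then $E_Y$ injects into $W$, hence into $\bigoplus_{p\in D\cap Y}\omega_C|_p$. So the multidegree of $D$ is stable.

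Near a line bundle $L$, cohomology is computed by a matrix of functions vanishing at $L$. Its linear part is given by the multiplication map
\begin{equation}\label{eq:petri}
H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\longrightarrow E_C .
\end{equation}
In degree $g-1$ its determinant defines the theta divisor. Thus a point $L$ of an open orbit lies in $\GG^{-1}[\omega]$ if and only if $h^0(L)=1$ and $\omega$ spans the image of \eqref{eq:petri}. This says that $L=\OO_C(D)$ for a basis $D$.

Over a field or a complete local ring, the points of $D$ move with $\omega$, because they are simple zeros. Write $\omega=u\,dz$ and $\eta=v\,dz$ near $p$. Along $\omega-\epsilon\eta$ the point $p$ moves by $\epsilon v(p)/u'(p)$. So the derivative of $\omega\mapsto\OO(D)$ in this direction, paired with $\eta'$, is $\sum_{p\in D}\rho_p(\eta,\eta')$. This form is nondegenerate modulo $\omega$, since $D$ is a basis. Hence $[\omega]\mapsto\OO(D)$ is a local isomorphism onto $\Theta^\circ$, and $\omega$ annihilates the image of its derivative. It is therefore a local inverse of $\GG$.

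Finally, let $L$ be a general point of the theta divisor in an open orbit. Applying (J2) to $L$ and $\omega_C\otimes L^{-1}$, we see that $L\in\Theta^\circ$ and that $\GG(L)$ has finitely many zeros, all smooth points. So the fiber of $\GG$ through $L$ is finite, and dominance follows.
\end{proof}

\begin{corollary}\label{cor:rigid}
Assume $\chara k\ne2$. The points of $\GG^{-1}[\omega]$ have pairwise distinct forms $\beta_L$. An isomorphism $\alpha$ from $A(C)$ to another pair is determined by $\alpha^*$. The pair $A(C)$ has no nontrivial infinitesimal automorphisms.
\end{corollary}

\begin{proof}
If two bases give the same form, the difference of their indicator functions is constant on blocks, as $0,1,-1$ are distinct in $k$. It sums to zero on each block, so it vanishes.

An automorphism with $\alpha^*=\id$ therefore fixes the general Gauss fiber pointwise, and hence the theta divisor of each open orbit. So $\ker(\alpha_G-\id)$ contains a divisor with nonconstant Gauss map, and $\alpha_G=\id$. Then $\alpha_P$ is the identity on each open orbit, hence everywhere.

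An infinitesimal automorphism acts trivially on $J(C)$, by rigidity of semiabelian varieties. It is thus a vector field that is invariant on each open orbit and tangent to the theta divisor. It vanishes on the open orbits because $\GG$ is dominant, and everywhere because $\overline{P_C^{g-1}}$ is reduced.
\end{proof}

\subsection{Reconstruction over a field}

A \emph{sign function} is a locally constant function $C^\nu\to\{\pm1\}$.

\begin{proposition}\label{prop:field}
Let $C,C'$ be $2$-connected, in any characteristic, and let $\alpha\colon A(C)\to A(C')$ be an isomorphism. There are an isomorphism $f\colon C^\nu\to C'^\nu$, identifying the two sets of branches, and a sign function $s$ such that $\alpha^*\eta=s\,f^*\eta$ for all $\eta\in E_{C'}$.
\end{proposition}

\begin{proof}
Let $K$ be an algebraic closure of the function field of $E_C$. Let $\omega$ be the generic differential, defined over $K$, with zero set $\Delta$. Multiplication by a nonzero integer is an isogeny of $J(C)$, so $V=J(C)(K)/J(C)(k)$ is a $\mathbb Q$-vector space. A divisor $D$ on the smooth locus of $C_K$ has a class $[D]\in V$. It is represented by $\OO(D)\otimes L_0^{-1}$, for any $L_0$ of the same multidegree defined over $k$.

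\emph{Step 1: the linear relations among the classes $[p]$, $p\in\Delta$, are generated by $\sum_{p\in\Pi}[p]=0$, one for each block $\Pi$.} For $L=\OO(\Pi)$, the image of \eqref{eq:petri} contains all differentials vanishing on $\Pi$ and all those vanishing on $\Delta\setminus\Pi$. Since $\Pi$ is a block, these span. So the Brill--Noether scheme $\{h^0\ge h^0(L)\}$ has zero tangent space at $L$. This scheme is defined over $k$, hence so is its isolated point $L$. Thus $[\Pi]=0$.

Conversely, the integral relations form a saturated sublattice of $\mathbb Z^\Delta$, whose rank equals the dimension of its span in $K^\Delta$. Given a relation $n$, the line bundle $\OO(\sum n_pp)$ does not vary with $\omega$. Differentiating as in Proposition~\ref{prop:gauss} gives $\sum n_p\rho_p=0$. By Lemma~\ref{lem:matroid}, the rank is at most the number of blocks.

\emph{Step 2: recovering the classes $[p]$ up to sign.} By Step~1, the map $\mathbb Q^\Delta\to V$ is injective on the affine space where $\sum_{p\in\Pi}n_p=|\Pi|/2$ for all $\Pi$. So the convex hull of the classes of the points of $\GG^{-1}[\omega]$ is the base polytope of the matroid. Two bases span an edge of it exactly when they differ by one exchange \cite{GGMS}. The edge vectors are therefore the differences $[p]-[q]$, with $p\neq q$ in a common block. They form a root system with one component of type $A_{|\Pi|-1}$ for each block.

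Make the same construction for the generic differential $(\alpha^*)^{-1}\omega$ on $C'$, with zero set $\Delta'$. The map $\alpha_P$ is equivariant, is defined over $k$, and matches the two Gauss fibers. So $\alpha_G$ matches the polytopes and the root systems. Every automorphism of $A_{n-1}$ is a permutation of the coordinates up to sign. Hence there are a bijection $\pi\colon\Delta\to\Delta'$ respecting blocks, and signs $s_\Pi$, such that $\alpha_G([p]-[q])=s_\Pi([\pi p]-[\pi q])$ for $p,q\in\Pi$. Summing over $q$ gives
\begin{equation}\label{eq:classes}
\alpha_G[p]=s_\Pi[\pi p].
\end{equation}

\emph{Step 3: recovering the components.} Let $X$ be a component of $C$ or $C'$. The Abel map $x\mapsto\OO(x-x_0)$ is defined on the complement of the nodes in $X$. It is injective and unramified, since the dualizing sheaf has no base points. Let $\Gamma_X\subset J(C')$ be the closure of its image, transported by $\alpha_G$ if $X\subseteq C$.

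Call $X$ and $X'$ equivalent if $\Gamma_X$ is a translate of $\pm\Gamma_{X'}$. In that case we get an isomorphism of normalizations that identifies, up to this sign, the pullbacks of the invariant forms. It preserves their poles, which are the branches. So equivalent components carry the same positive number of zeros of a simple differential.

Each $p\in\Delta$ is a generic point of its component. By \eqref{eq:classes}, the components through $p$ and $\pi p$ are equivalent. Since $\pi$ is bijective, each equivalence class contains equally many components of $C$ and of $C'$. Matching them within each class gives $f$ and $s$.
\end{proof}

\begin{theorem}\label{thm:field}
Let $C,C'$ be connected nodal curves over $k$, and let $\alpha\colon A(C)\to A(C')$ be an isomorphism. Then $\PP(\alpha)$ is an isomorphism $\Can(C)\to\Can(C')$. If $C$ is $2$-connected and $C'$ is stable, then $C'$ is $2$-connected.
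\end{theorem}

\begin{proof}
We separate the factors in (J3) by the Gauss map, following \cite{APP}. Write $A(C_i)=(G_i\curvearrowright P_i,\Theta_i)$, with projections $\pi_i$. On each component of $\pi_i^*\Theta_i$ the Gauss map has dense image in $\PP(E_{C_i})$, and these subspaces of $\PP(E_C)$ are pairwise disjoint. So $\alpha_P$ matches the divisors $\pi_i^*\Theta_i$ with those of $C'$. A stable curve with a separating node has at least two factors, which proves the last assertion.

Large multiples of $\pi_i^*\Theta_i$ define the morphism $\pi_i$, and $\prod_{j\ne i}G_j$ is the kernel of the action on $P_i$. Hence, after reordering, $\alpha$ is a product of isomorphisms $A(C_i)\to A(C_i')$. The triple $\Can(C)$ is the union of the triples $\Can(C_i)$, so it suffices to treat one factor. In genus one the canonical image is a point, which is the image of a node exactly when $G_i$ is a torus. In higher genus, Proposition~\ref{prop:field} gives $\PP(\alpha)\circ\varphi=\varphi'\circ f$ on the normalization. As $f$ preserves branches, all three entries of the triples correspond.
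\end{proof}

\section{Regluings and the local model}\label{sec:model}

In this section and the next, $\chara k\ne2$ and $C$ is a fixed $2$-connected curve.

\subsection{Regluings}

For a partition $M$ of $H$ into pairs, let $C_M$ be the nodal curve obtained from $C^\nu$ by identifying the two points of each pair. Write $C=C_{M_0}$.

\begin{definition}\label{def:regluing}
We call $M$ a \emph{regluing} if each of its pairs lies in some $H_S$ and, for every $S$, the pairs in $H_S$ join the sides of $S$ in a single cycle. Two regluings differ by a \emph{twist} if they share all but two pairs.
\end{definition}

\begin{lemma}\label{lem:regluing}\leavevmode
\begin{itemize}
\item[(i)] Any two regluings $M,M'$ are connected by twists through regluings that contain $M\cap M'$.
\item[(ii)] A partition $M$ is a regluing if and only if $C_M$ is $2$-connected and $E_{C_M}=sE_C$ for some sign function $s$. In that case $s$ is unique up to a global sign, and $C_M$ has the same sets $H_S$ as $C$ and the same sides, viewed in $C^\nu$.
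\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider a set $H_S$ on which $M$ and $M'$ differ. Their common pairs join the sides into chains. Keep one chain fixed. The ways of closing up the cycle correspond to orderings and orientations of the other chains. Reversing an interval of chains is a twist, and these reversals generate all signed permutations.

(ii) Let $Y$ be a connected nodal curve without separating nodes. Every node of $Y$ carries a nonzero residue. So multiplication by the indicator function of a nonempty proper subcurve does not preserve $E_Y$. Applied to $C$, this proves uniqueness of $s$. By \eqref{eq:res}, it also shows that the sides of $S$ are the minimal nonempty subcurves whose indicator functions preserve $\ker(\res_a)$, for $a\in H_S$.

Suppose that $C_M$ is $2$-connected and $s$ exists. The residue functionals of $C$ and $C_M$ agree up to sign. So the two curves have the same sets $H_S$ and the same sides. Thus $M$ is a regluing, and $C_M$ has the same regluings as $C$.

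For the converse, by (i) and induction we may assume that $M$ is a twist of $M_0$. The two nodes involved cut $C$ into two connected parts. Take $s=1$ on one part and $s=-1$ on the other. Then $E_{C_M}=sE_C$. The curve $C_M$ is stable, and it has no separating node because all its residue functionals are nonzero.
\end{proof}

Let $s_M$ be the sign function in (ii) that equals $1$ on a fixed component of $C^\nu$.

\subsection{The local model}

Let $\Lambda$ be $k$ in characteristic zero, and the ring of Witt vectors of $k$ otherwise. All deformation rings are taken over $\Lambda$. By (J1) and Corollary~\ref{cor:rigid}, the pair $A(C)$ has a universal deformation over a complete noetherian local ring $(R_A,\mm_A)$. Let $\EE$ be its module of invariant differentials. It is free, and $\EE/\mm_A\EE=E_C$.

The ring $R_0$ is the completed tensor product of the universal deformation rings of the pointed components of $C^\nu$. It is a power series ring over $\Lambda$. Let $R_Z$ be the factor that corresponds to an honest hyperelliptic subcurve $Z$. The group $N$ acts on $R_0$ and on the universal curve. Along each marked section $a$ choose a formal coordinate $z_a$, defined over the corresponding factor of $R_0$. Since $\iota_Z$ fixes no branch of $Z^\nu$, we can arrange that $N$ permutes the $z_a$. Let $\UU$ be the formal scheme obtained from the universal curve by removing the marked sections.

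Define $R$ by \eqref{eq:R}. The group $N$ permutes the regluings, so it acts on $R$. For a subset $F$ of a regluing, put $R_F=R_0[[t_e:e\in F]]$. Comparing coefficients of monomials gives
\begin{equation}\label{eq:SR}
R=\Bigl\{(r_M)\in\prod_MR_M\ :\ r_M=r_{M'}\text{ in }R_{M\cap M'}\text{ for all }M,M'\Bigr\}.
\end{equation}
Sewing by the equations $z_az_b=t_{ab}$, for $ab\in M$, gives a curve $\CC_M$ over $R_M$. It is the universal deformation of $C_M$ (see \cite[Section~1]{DM}). The complement of the nodes in its formal completion is $\UU_{R_M}$.

\begin{lemma}\label{lem:twist}
Let $M,M'$ differ by a twist, and put $F=M\cap M'$. There are a finite extension of complete local domains $R_F\subseteq B$ and an isomorphism $A(\CC_M)_B\cong A(\CC_{M'})_B$ that acts on differentials as multiplication by $s_Ms_{M'}$.
\end{lemma}

\begin{proof}
Over $R_F$ the two curves are the two gluings of a pair of stable $2$-pointed curves of positive genus, and $R_F$ is the universal deformation ring of this pair. The function $s_Ms_{M'}$ is $1$ on one of them and $-1$ on the other. Their geometric generic fibers $Y_1,Y_2$ are smooth and have independent generic moduli.

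Over the geometric generic point, (J4) gives an isomorphism $\alpha$ of pairs. By Proposition~\ref{prop:field} we have $\alpha^*=sf^*$, where $f$ is an automorphism of $Y_1\sqcup Y_2$ preserving the set of marked points. By genericity, $f$ preserves each $Y_i$. On $Y_i$ it is the identity or, in genus one, the involution that exchanges the marked points. That involution acts as $-1$ on logarithmic differentials. So $\alpha^*$ is multiplication by a sign function. By the uniqueness in Lemma~\ref{lem:regluing}(ii), after composing with $-1$ if necessary, this function is $s_Ms_{M'}$.

The scheme of isomorphisms between the two pairs is finite over $R_F$ by (J1). Take $\Spec B$ to be the reduced closure of the point $\alpha$ in it. The action on differentials is as required, because it is so generically.
\end{proof}

Specializing, and using Lemma~\ref{lem:regluing}(i), we obtain for every regluing an isomorphism
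\[
\alpha_M\colon A(C_M)\to A(C),\qquad\alpha_M^*\eta=s_M\eta .
\]
It is unique by Corollary~\ref{cor:rigid}.

\begin{lemma}\label{lem:fiber}
Let $C'$ be a stable curve and $\alpha\colon A(C')\to A(C)$ an isomorphism. Then $(C',\alpha)$ is isomorphic to $(C_M,\pm\alpha_M)$ for some regluing $M$.
\end{lemma}

\begin{proof}
The curve $C'$ is $2$-connected by Theorem~\ref{thm:field}. Proposition~\ref{prop:field} identifies it with some $C_M$ in such a way that $\alpha^*$ is multiplication by a sign function. Apply Lemma~\ref{lem:regluing}(ii) and Corollary~\ref{cor:rigid}.
\end{proof}

Through $\alpha_M$, the pair $A(\CC_M)$ is a deformation of $A(C)$. Let $\tau_M\colon R_A\to R_M$ classify it. Each $\eta\in\EE$ pulls back to a section $\eta_M$ of the relative dualizing sheaf of $\CC_M$. Choose signs $\sigma_a$ such that the functional $\sigma_a\res_a$ on $E_C$ is the same for all $a\in H_S$. Then $\sigma_{a^*}=-\sigma_a$.

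\begin{proposition}\label{prop:model}\leavevmode
\begin{itemize}
\item[(i)] The maps $\tau_M$ glue to a homomorphism $\tau\colon R_A\to R^N$. For $\eta\in\EE$, the forms $s_M\eta_M$ glue to a differential on $\UU_R$, again denoted by $\eta$. The involution $\iota_Z$, acting on both the curve and $R$, multiplies $\eta$ by $-1$ along $Z$ and fixes it elsewhere.
\item[(ii)] Expand $\eta=\sigma_a\sum_nc_{a,n}\,z_a^n\,dz_a/z_a$ at a branch $a$. Then
\begin{equation}\label{eq:sewing}
c_{a,-n}=\sum_bt_{ab}^n\,c_{b,n}\quad(n\geq1),\qquad c_{a,0}=c_{a^*,0},\qquad\iota_Z(c_{a,n})=c_{\iota_Z(a),n}.
\end{equation}
\item[(iii)] Let $\omega\in\EE$ have simple reduction. Its zeros are $R$-points of $\UU_R$, and \eqref{eq:rho} defines forms $\rho_p\colon\EE\times\EE\to R$. If $p$ and $q$ reduce to points of the same block, then $\rho_p-\rho_q$ takes values in $\tau(R_A)$.
\end{itemize}
\end{proposition}

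\begin{proof}
(i) Suppose that $M,M'$ differ by a twist. By Corollary~\ref{cor:rigid}, the isomorphism of Lemma~\ref{lem:twist} is an isomorphism of deformations of $A(C)$, and it is the only one. So $\tau_M=\tau_{M'}$ and $s_M\eta_M=s_{M'}\eta_{M'}$ over $B$, hence over $R_{M\cap M'}$. By Lemma~\ref{lem:regluing}(i) this holds for all $M,M'$, and \eqref{eq:SR} lets us glue.

The involution $\iota=\iota_Z$ induces an isomorphism $\CC_M\to\CC_{\iota M}$ covering its action on the base. Let $j$ be the induced isomorphism of pairs on the closed fiber. By Lemma~\ref{lem:hyp}(i), $\alpha_{\iota M}\circ j$ acts on differentials by a sign function. It therefore equals $\pm\alpha_M$. Since $-1$ extends to $A(\CC_M)$, the map $\tau$ is $\iota$-invariant. Over each $R_M$, it also follows that $\iota$ multiplies all the $\eta$ by one sign function. This function can be read on the closed fiber, where Lemma~\ref{lem:hyp}(i) gives it.

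(ii) It suffices to check the first two identities over each $R_M$. At the node $ab\in M$, the form $\eta_M$ is a power series in $z_a,z_b$ times $dz_a/z_a=-dz_b/z_b$. So its coefficient of index $-n$ at $a$ is $-t_{ab}^n$ times its coefficient of index $n$ at $b$, for $n\geq0$. Taking $n=0$ on the closed fiber gives $s_M(a)\sigma_a=-s_M(b)\sigma_b$. The first identity follows.

Adding the residue theorems on the components of $Y_a$ gives $\res_a\eta_M=-\res_{a^*}\eta_M$. Comparison with \eqref{eq:res} gives $s_M(a)=s_M(a^*)$, and the second identity follows. The third follows from (i).

(iii) The Gauss map of the universal deformation is \'etale at the points of Proposition~\ref{prop:gauss}. So each $\OO_C(D)$, with $D$ a basis, lifts uniquely to an $R_A$-point over $[\omega]$. Its form $\beta_D$ takes values in $R_A$.

The matroid of $C_M$ is that of $C$, and the residue forms of $\omega_M$ are $s_M(p)\rho_p$. Their sum is zero, so $s_M$ is constant on blocks by Lemma~\ref{lem:matroid}. Let $D_M$ be the basis obtained from $D$ by taking complements in the blocks where $s_M=-1$. On the closed fiber we have $\sum_{p\in D_M}s_M(p)\rho_p=\sum_{p\in D}\rho_p$. By Corollary~\ref{cor:rigid}, $\alpha_M$ therefore sends $\OO_{C_M}(D_M)$ to $\OO_C(D)$. Applying Proposition~\ref{prop:gauss} to $\CC_M$, we get
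\[
\tau_M\circ\beta_D=\sum_{p\in D_M}s_M(p)\rho_p.
\]
Choose bases with $D-D'=p-q$. For either value of $s_M(p)$, this gives $\tau_M\circ(\beta_D-\beta_{D'})=\rho_p-\rho_q$. Since this holds for every $M$, it holds in $R$.
\end{proof}

\section{Generators of the ring of invariants}\label{sec:generators}

Let $\mm$ and $\nn$ be the maximal ideals of $R$ and $R^N$. Since $2$ is invertible, $R$ is the direct sum of its eigenspaces $R_\chi$ under $N$, and these are finite modules over the complete noetherian local ring $R^N$. Let $\chi_Z$ be the character that is $-1$ on $\iota_Z$ and $1$ on the other generators. Put
\[
\bar R=R/\nn R,\qquad Q_Z=\bar R_{\chi_Z}=R_{\chi_Z}/\nn R_{\chi_Z}.
\]
Then $\bar R$ is an Artinian $k$-algebra with $\bar R^N=k$, and $Q_Z^2=0$. Let $I_S\subset\bar R$ be the ideal generated by the $t_{ab}$ with $a,b\in H_S$. If $|S|=1$, then $t_{aa^*}$ is invariant and $I_S=0$.

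\subsection{Monomials}

Choose coordinates on each factor of $R_0$, taking those of $R_Z$ to be even or odd under $\iota_Z$. Replace the $t_{ab}$ by the eigenvectors given by signed sums over $N$-orbits. We refer to all these elements as \emph{variables}; those built from $H_S$ \emph{belong to} $S$.

A variable is invariant, or has character $\chi_Z$, or has character $\chi_Z\chi_{Z'}$ with $Z\neq Z'$. In the last two cases we call it a \emph{leg} at $Z$ or an \emph{edge} from $Z$ to $Z'$. A monomial thus determines a graph with legs, whose vertices are the honest hyperelliptic subcurves.

Let $Z$ be incident with $S$ at $a,a^*$. For the other branches $b\in H_S$ put $t_b^\pm=t_{ab}\pm t_{a^*b}$. A regluing uses each branch once, so
\[
(t_b^-)^2=(t_b^+)^2,\qquad t_b^-t_c^-=-t_b^+t_c^+\quad(b\ne c).
\]
The variables of $S$ that are odd under $\iota_Z$ are combinations of the $t_b^-$. The $t_b^+$ are combinations of variables that are not edges. We obtain the following rule.
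\begin{itemize}
\item[$(\dagger)$] A product of two variables of $S$, both odd under $\iota_Z$, is a linear combination of quadratic monomials of the same character that contain no edge.
\end{itemize}

\begin{lemma}\label{lem:monomials}\leavevmode
\begin{itemize}
\item[(i)] $R^N\cap\mm^2\subseteq\nn^2+\sum_ZR_{\chi_Z}^2$.
\item[(ii)] The space $Q_Z$ is spanned by the odd coordinates of $R_Z$ and by the subspaces $Q_Z\cap I_S$, with $S$ incident with $Z$. Each such $Q_Z\cap I_S$ is spanned by the legs of $S$ at $Z$ and by the spaces $wQ_{Z'}$, where $w$ is an edge of $S$ from $Z$ to $Z'$.
\item[(iii)] If $S,S'$ are incident with $Z$, possibly equal, then $Q_Z\cap I_SI_{S'}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following property of the forest of Lemma~\ref{lem:hyp}(v). A closed walk that visits a vertex only once must leave it in the direction from which it arrived.

(i) It suffices to treat an invariant monomial of degree at least $2$. If it contains an invariant variable, it lies in $\nn^2$. If it contains a leg at $Z$, it lies in $R_{\chi_Z}^2$. Otherwise it consists of edges and all vertices have even valence, so it contains a cycle. By the property above, two consecutive edges of the cycle belong to the same $\Cone$-set. Now $(\dagger)$ reduces us to the previous cases.

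(ii) and (iii) A monomial with nonzero class in $Q_Z$ has no invariant factor of positive degree. Its graph is therefore a path through distinct vertices $Z=Z_0,Z_1,\dots,Z_n$, with $n\geq0$, followed by a leg at $Z_n$. Both assertions follow once we show that no variable after the first belongs to a $\Cone$-set incident with $Z$.

Such a variable would give a closed walk in the forest that visits $Z_1$ once. The first two variables would then belong to the same $\Cone$-set. Both are odd under $\iota_{Z_1}$, and their product is odd under $\iota_Z$. By $(\dagger)$, our monomial would be a combination of monomials of degree at least $2$ containing a leg at $Z$. These vanish in $Q_Z$, because the cofactor of the leg is invariant.
\end{proof}

\subsection{Conjugate points}

Since $\tau(\mm_A)\subseteq\nn$, every $\eta\in E_C$ defines a differential $\bar\eta$ on $\UU_{\bar R}$. In this subsection $c_{a,n}\in\bar R$ denote its coefficients. By \eqref{eq:sewing} the elements $c_{a,0}$ are invariant, so $\bar\eta$ has the same residues as $\eta$.

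\begin{lemma}\label{lem:support}
If $\eta$ vanishes on a side $Y$ of $S$, then $\bar\eta\equiv0\pmod{I_S}$ along $Y$.
\end{lemma}

\begin{proof}
Work in $\bar R/I_S$, and suppose that $\bar\eta|_Y\equiv0$ modulo $\mm^j$ for some $j\ge1$. Its class modulo $\mm^{j+1}$ is a differential on $Y^\nu$ with coefficients in $\mm^j/\mm^{j+1}$, and it has no residues. It has no poles of higher order by \eqref{eq:sewing}, because every $\Cone$-set other than $S$ lies in a single side. So it is holomorphic.

Holomorphic differentials on $Y^\nu$ belong to $E_C$. Comparing Lemma~\ref{lem:hyp}(i) with Proposition~\ref{prop:model}(i), we see that the coefficients of the class are $N$-invariant. They vanish because $\bar R^N=k$. The lemma follows by induction on $j$.
\end{proof}

The subring of $\bar R$ fixed by all $\iota_{Z'}$ with $Z'\ne Z$ is $k\oplus Q_Z$. So the deformation of $Z^\nu$ and the restrictions $\bar\eta|_Z$ are defined over $k\oplus Q_Z$. The next result says that all of $Q_Z$ is detected by the failure of conjugate points to keep the same canonical image.

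\begin{proposition}\label{prop:conjugate}
Let $Z$ be an honest hyperelliptic subcurve.
\begin{itemize}
\item[(i)] Let $p$ be a $(k\oplus Q_Z)$-point of the part of $\UU$ along $Z$, whose reduction $p_0$ is not fixed by $\iota_Z$. Then $\eta\mapsto\bar\eta(p)$ maps $\{\eta\in E_C:\eta(p_0)=0\}$ onto $Q_Z$.
\item[(ii)] Let $S_0$ be incident with $Z$ at $b,b^*$. Then $\eta\mapsto c_{b,1}$ maps $\{\eta\in E_{Y_b}:\eta(b)=0\}$ onto $Q_Z/(Q_Z\cap I_{S_0})$.
\end{itemize}
\end{proposition}

\begin{proof}
One argument proves (ii), by induction on the number of components of $Y_b$, and then (i). In case (i) put $E=E_C$. In case (ii) put $E=E_{Y_b}$ and let $p$ be the section through $p_0=b$. For $\eta\in E_{Y_b}$, the form $\bar\eta$ is regular at $b$ and $b^*$ modulo $I_{S_0}$, and its value at $p$ is $\pm c_{b,1}$.

Let $\lambda\colon Q_Z\to k$ be a linear form that kills $\bar\eta(p)$ for all $\eta\in E$ vanishing at $p_0$. In case (ii) assume also that it kills $Q_Z\cap I_{S_0}$. We must show that $\lambda=0$.

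\emph{Step 1: $\lambda$ kills $Q_Z\cap I_S$ for each $S$ incident with $Z$.} In case (ii) we may assume $S\ne S_0$. Let $a,a^*$ be the branches of $S$ on $Z^\nu$, and let $Y_d\ne Y_a$ be another side of $S$. In case (ii) the set $S_0$ lies in $Y_a$ and $S$ lies in $Y_b$, so $Y_d\subsetneq Y_b$. Thus in both cases $E_{Y_d}\subseteq E$.

Take $\eta\in E_{Y_d}$. It vanishes on $Z$. So $\bar\eta|_Z$ is a meromorphic differential on $Z^\nu$ with coefficients in $Q_Z$, without residues. Since $\iota_Z$ acts as $-1$ on both $\bar\eta|_Z$ and $Q_Z$, this differential is invariant under the involution of $Z^\nu$.

By Lemma~\ref{lem:support}, $\bar\eta\equiv0$ modulo $I_S$ on every side of $S$ other than $Y_d$. By \eqref{eq:sewing} and Lemma~\ref{lem:monomials}(iii), the only possible poles of $\bar\eta|_Z$ are double poles at $a$ and $a^*$. Hence
\[
\bar\eta|_Z=c_{a,-1}\,d\mu,
\]
where $\mu\colon Z^\nu\to\PP^1$ is the quotient map, suitably scaled and with poles at $a,a^*$. As $p_0$ is not fixed by $\iota_Z$, we have $d\mu(p_0)\ne0$. Therefore $\lambda(c_{a,-1})=0$. On the other hand, \eqref{eq:sewing} gives
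\begin{equation}\label{eq:polar}
2c_{a,-1}=c_{a,-1}-c_{a^*,-1}=t_d^-c_{d,1}+t_{d^*}^-c_{d^*,1},
\end{equation}
because the remaining sides contribute an element of $Q_Z\cap I_S^2=0$.

Suppose that $d$ lies on no honest hyperelliptic subcurve. Then $c_{d,1}$ and $c_{d^*,1}$ are invariant, hence lie in $k$. They can be prescribed arbitrarily by Lemma~\ref{lem:hyp}(ii). So $\lambda$ kills the legs $t_d^-$ and $t_{d^*}^-$.

Suppose that $d$ lies on $Z'$. Write $c_{d,1}=u+v$ and $c_{d^*,1}=u-v$, with $u\in k$ and $v\in Q_{Z'}$. The right side of \eqref{eq:polar} is $yu+wv$. Here $y=t_d^-+t_{d^*}^-$ is a leg at $Z$, and $w=t_d^--t_{d^*}^-$ is the edge from $Z$ to $Z'$. Apply (ii) to $Z'$ and $d$. It shows that, with $u=0$, the element $v$ takes every value modulo $Q_{Z'}\cap I_S$. That subspace is killed by $w$, by Lemma~\ref{lem:monomials}(iii). So $\lambda(wQ_{Z'})=0$. Taking $u\ne0$ then gives $\lambda(y)=0$.

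Letting $Y_d$ vary, Step~1 follows from Lemma~\ref{lem:monomials}(ii).

\emph{Step 2: $\lambda$ kills the odd coordinates of $R_Z$.} Base change along the homomorphism $k\oplus Q_Z\to k[\epsilon]$ defined by $\lambda$. We obtain a first-order deformation $\widetilde Z$ of the pointed curve $Z^\nu$. Glue each marked section $a$ to $a^*$, except for $b,b^*$ in case (ii). This gives a deformation $\widetilde X$ of a connected nodal curve $X$. By Step~1 and \eqref{eq:sewing}, each $\eta\in E$ gives a section $\tilde\eta$ of $\omega_{\widetilde X}$.

The restriction $E\to E_X$ is surjective. Indeed, by Lemma~\ref{lem:hyp}(iv), each connected component of $\overline{C\setminus Z}$ is attached at a single pair $a,a^*$, and it carries a differential with any prescribed opposite residues at its two attaching points. In case (ii) we use zero on the component attached at $b,b^*$. So the $\tilde\eta$ generate $H^0(\omega_{\widetilde X})$.

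If $\eta(p_0)=0$, then $\tilde\eta$ vanishes at $p$ by the choice of $\lambda$. It also vanishes at the conjugate point $\iota_Z(p)$, where the value of $\bar\eta$ is $\pm\bar\eta(p)$. These sections generate $H^0(\omega_{\widetilde X})$ together with one more, which is a unit at both points. Choose a principal part, with simple poles at the two points, whose residue pairing with this last section is zero. By Serre duality it comes from a function on $\widetilde X$.

This function is a morphism of degree $2$ to $\PP^1_{k[\epsilon]}$ that deforms the quotient map of $\iota_Z$. Its covering involution on $\widetilde Z$ lifts $\iota_Z$ and exchanges the marked sections $a,a^*$ for all $a$. So the map $R_Z\to k[\epsilon]$ classifying $\widetilde Z$ is $\iota_Z$-invariant, which proves Step~2. By Lemma~\ref{lem:monomials}(ii), $\lambda=0$.
\end{proof}

\subsection{Invariant tangent vectors}

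A \emph{tangent vector} of $R$ is a local homomorphism of $\Lambda$-algebras $R\to k[\epsilon]$.

\begin{proposition}\label{prop:tangent}
An $N$-invariant tangent vector $\xi$ of $R$ that vanishes on $\tau(\mm_A)$ is zero.
\end{proposition}

\begin{proof}
The vector $\xi$ gives a first-order deformation of the pointed curve $C^\nu$. Each $\eta\in E_C$ has a well-defined lift $\tilde\eta$ to $\UU_{k[\epsilon]}$.

\emph{Step 1: the residue forms do not move.} Let $\omega$ be simple. A zero $p$ lifts to a zero $\tilde p$ of $\tilde\omega$, with residue form $\rho_p+\epsilon\dot\rho_p$ on $E_C$. This form is a unit times $\tilde\eta(\tilde p)\tilde\eta'(\tilde p)$. So the quadratic form of $\dot\rho_p$ vanishes on the hyperplane $\{\eta(p)=0\}$. By Proposition~\ref{prop:model}(iii), $\dot\rho_p$ depends only on the block of $p$.

A block of rank at least $2$ is connected, so it gives at least three distinct hyperplanes. Hence $\dot\rho_p=0$ on such a block. A block of rank one consists of two points $p,q$, exchanged by some $\iota_Z$ by Lemma~\ref{lem:hyp}(ii). Invariance of $\xi$ gives $\dot\rho_q=-\dot\rho_p$, so again $\dot\rho_p=0$. In all cases it follows that $\eta(p)=0$ implies $\tilde\eta(\tilde p)=0$.

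\emph{Step 2: a generic trivialization.} On a component of $C^\nu$, choose $\eta_0,\eta_1$ such that $x=\eta_1/\eta_0$ has $dx\neq0$. Trivialize the deformation at the generic point so that $\tilde\eta_1/\tilde\eta_0=x$. A general point $p$ is a zero of a simple differential. By Step~1 we have $(\tilde\eta/\tilde\eta_0)(\tilde p)=(\eta/\eta_0)(p)$ for all $\eta$. Taking $\eta=\eta_1$ shows that $\tilde p$ is the constant section. Hence $\tilde\eta/\tilde\eta_0=\eta/\eta_0$ for all $\eta$.

Thus $\tilde\eta=(1+\epsilon u)\eta$, with a rational function $u$ independent of $\eta$. Then $\dot\rho_p=u(p)\rho_p$, so $u=0$. In this trivialization $\tilde\eta=\eta$ for all $\eta$.

\emph{Step 3: extending the trivialization.} Let $z$ be a formal coordinate on the deformation at a point of $C^\nu$, with $z=z_a$ at a branch. The trivializations given by $z$ and by Step~2 differ by a meromorphic vector field $\partial$. So the expansion of $\tilde\eta$ in $z$ is
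\[
\eta+\epsilon\,d\langle\partial,\eta\rangle .
\]
The operator $d$ raises the order of a pole by one, unless that order is zero in $k$. Such an order is at least $3$.

At a point that is not a branch, all $\tilde\eta$ are regular. Suppose that $\partial$ has a pole of order $m\ge1$. A differential that does not vanish there shows that $m=0$ in $k$, so $m\ge3$. A differential of order $1$ or $2$, given by Lemma~\ref{lem:simple}, then shows that $m-1$ or $m-2$ is zero in $k$. This is impossible, so $\partial$ is regular.

At a branch $a\in H_S$, the forms $\tilde\eta$ have at most double poles by \eqref{eq:sewing}. Let $m$ be the pole order of $\langle\partial,dz/z\rangle$. If $m\ge2$, a differential of order $-1$ shows that $m=0$ in $k$, so $m\geq3$. A differential of order $0$ then shows that $m-1=0$ in $k$, which is impossible. So $m\le1$. Consequently $\tilde\eta$ has no double pole at $a$ when $\res_a\eta=0$. By \eqref{eq:sewing},
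\[
\sum_b\xi(t_{ab})\,c_{b,1}(\eta)=0\qquad\text{for all }\eta\in\bigoplus_{Y\text{ side of }S}E_Y .
\]

If $|S|=1$, this gives $\xi(t_{aa^*})=0$. If $|S|\ge2$, take $\eta\in E_{Y_b}$ with $Y_b\neq Y_a$. If $E_{Y_b}$ separates $b$ and $b^*$, then $\xi(t_{ab})=\xi(t_{ab^*})=0$. Otherwise some $\iota_Z$ exchanges $b$ and $b^*$. Then $c_{b,1}(\eta)=c_{b^*,1}(\eta)$, and $\xi(t_{ab})=\xi(t_{ab^*})$ by invariance, so both values vanish again.

Thus $\xi$ kills every $t_{ab}$, and the $\tilde\eta$ have only simple poles. This excludes $m=1$, so $\partial$ is regular and vanishes at $a$. The deformation of the pointed curve $C^\nu$ is therefore trivial, and $\xi=0$.
\end{proof}

\section{A Torelli theorem over a base}

\subsection{Proof of the main results}

\begin{theorem}\label{thm:local}
Let $C$ be $2$-connected and $\chara k\ne2$. Then $\tau\colon R_A\to R^N$ is surjective, and its kernel is the ideal of the Torelli locus. The ring $R^N$ is seminormal, and its minimal primes correspond to the $N$-orbits of regluings.
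\end{theorem}

\begin{proof}
Put $\mathfrak a=\tau(\mm_A)R^N$. We first show that $R_{\chi_Z}^2\subseteq\mathfrak a$ for each $Z$.

Choose $\omega\in\EE$ with simple reduction, a zero $p$ of $\omega$ along $Z$, and $\eta_0\in\EE$ that is a unit at $p$. The reduction $p_0$ is not fixed by $\iota_Z$, since an anti-invariant differential has even order at a fixed point. The conjugate zero $\bar p=\iota_Z(p)$ lies in the same block. Put
\begin{equation}\label{eq:delta}
\phi(\eta)=(\eta/\eta_0)(p),\qquad\bar\phi(\eta)=(\eta/\eta_0)(\bar p),\qquad\delta=\phi-\bar\phi .
\end{equation}
By Proposition~\ref{prop:model}(i), $\delta$ takes values in $R_{\chi_Z}$. If $\eta(p_0)=0$, the class of $\delta(\eta)$ in $Q_Z$ is $2\bar\eta(p)/\eta_0(p_0)$. By Proposition~\ref{prop:conjugate}(i) and Nakayama's lemma, the elements $\delta(\eta)$ generate the $R^N$-module $R_{\chi_Z}$.

The form $\beta=\rho_p-\rho_{\bar p}$ equals $\kappa\,\phi\otimes\phi+\bar\kappa\,\bar\phi\otimes\bar\phi$ for units $\kappa,\bar\kappa$ exchanged by $\iota_Z$. Therefore
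\[
\beta(\eta_0,\eta_0)\,\beta(\eta,\eta')-\beta(\eta_0,\eta)\,\beta(\eta_0,\eta')=\kappa\bar\kappa\,\delta(\eta)\delta(\eta').
\]
The left side lies in $\tau(R_A)$ by Proposition~\ref{prop:model}(iii). It is not a unit, so it lies in $\tau(\mm_A)$. Since $\kappa\bar\kappa$ is a unit of $R^N$, we get $R_{\chi_Z}^2\subseteq\mathfrak a$.

By Proposition~\ref{prop:tangent}, $\tau(\mm_A)$ spans the invariant part of the cotangent space of $R$ over $\Lambda$. It also contains the maximal ideal of $\Lambda$. So $\nn\subseteq\mathfrak a+(R^N\cap\mm^2)$, and Lemma~\ref{lem:monomials}(i) gives $\nn\subseteq\mathfrak a+\nn^2$. Hence $\nn=\mathfrak a$. Both rings are complete with residue field $k$, so $\tau$ is surjective.

The morphism $\Spec R_A\to\Ag$ is flat. So the ideal of the Torelli locus consists of the functions that vanish on $\Mg\times_{\Ag}\Spec R_A$. This stack is proper over $R_A$, so vanishing can be tested in the completed local rings at the points of its closed fiber. By Lemma~\ref{lem:fiber} these are the rings $R_M$, with structure maps $\tau_M$; the two signs give the same map. The ideal is thus $\bigcap_M\ker\tau_M=\ker\tau$.

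A ring is seminormal if, whenever $x^3=y^2$, there is a unique $z$ with $x=z^2$ and $y=z^3$ \cite{Swan}. This holds for the regular rings $R_F$. By uniqueness of $z$, it passes to $R$ through \eqref{eq:SR}, and then to $R^N$. The minimal primes of $R$ are the kernels of the maps $R\to R_M$, which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:base}
Let $\CC,\CC'$ be stable curves over a locally noetherian $\mathbb Z[1/2]$-scheme, and let $\alpha\colon A(\CC)\to A(\CC')$ be an isomorphism. If the geometric fibers of $\CC$ are $2$-connected and satisfy $(*)$, then $\PP(\alpha)(\widehat\CC)=\widehat\CC'$. Conversely, if $\chara k\neq2$ and a $2$-connected curve $C$ violates $(*)$, this equality fails for some $\CC,\CC',\alpha$ over $k[\epsilon]$, with $\CC$ a deformation of $C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hyp}(iv), a subcurve $Z$ incident with no $\Cone$-set is all of $C$, and a subcurve $Z$ incident with exactly one is a side of it. So $(*)$ is equivalent to the following three conditions together:
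\begin{itemize}
\item[(a)] $g_Z=2$ for every $Z$;
\item[(b)] no $Z$ is incident with two $\Cone$-sets;
\item[(c)] no $\Cone$-set with two elements is incident with two subcurves $Z$.
\end{itemize}

We also note that $R_Z$ has $g_Z-2$ odd coordinates. Suppose that $Z^\nu$ is irreducible of genus $\gamma$ with $2n$ branches, so that $g_Z=\gamma+n$. There are $3\gamma-3+2n$ coordinates. The even ones deform the quotient line with its $2\gamma+2+n$ special points, so there are $2\gamma-1+n$ of them. If $Z^\nu$ consists of two lines, each has $g_Z+1$ branches, and $\iota_Z$ exchanges two sets of $g_Z-2$ coordinates.

\emph{Sufficiency.} The fibers of $\CC'$ are $2$-connected by Theorem~\ref{thm:field}. Scheme-theoretic images commute with flat base change. So we may assume that the base is a complete local $\Lambda$-algebra $B$ with algebraically closed residue field. A homogeneous form vanishes on a curve over $B$ if it does so over all Artinian quotients. Hence we may assume that $B$ is Artinian.

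Let $C$ be the closed fiber of $\CC$. By Lemma~\ref{lem:fiber}, after replacing $\alpha$ by $\pm\alpha$, the two curves are induced by maps $\xi\colon R\to R_{M_0}\to B$ and $\xi'\colon R\to R_M\to B$ with $\xi\tau=\xi'\tau$. Both projective bundles are identified with $\PP(\EE_B^\vee)$, compatibly with $\PP(\alpha)$. The smooth locus is schematically dense, so each canonical model is the scheme-theoretic image of $\UU_B$ under the differentials $\eta\in\EE$. By Proposition~\ref{prop:model}(i), it depends only on the $N$-orbit of the map $R\to B$. It therefore suffices to show that $\xi'\in N\xi$.

By Theorem~\ref{thm:local}, $\xi$ and $\xi'$ agree on $R^N$. By (a), $R_0\subseteq R^N$. By (c), an $N$-orbit of pairs contains at most one pair of any given regluing. Indeed, two such pairs would be $ab$ and $a^*b^*$, and they would close up a cycle of length two.

Let $F$ and $F'$ be the sets of pairs $e$ with $\xi(t_e)\neq0$ and $\xi'(t_e)\neq0$, respectively. The sums of the $t_e$ over $N$-orbits are invariant. They give a bijection $e\mapsto e'$ from $F$ to $F'$ with $e'\in Ne$ and $\xi'(t_{e'})=\xi(t_e)$. Pairs over $\Cone$-sets with one element are fixed by $N$. On the branches occurring in the other pairs of $F$, the bijection induces an injection $a\mapsto a'\in Na$. By (b), each $Z$ carries at most two such branches, namely some $a$ and $a^*$. So the injection is the restriction of an element of $N$, which carries $\xi$ to $\xi'$.

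\emph{Necessity.} Let $\partial_{ab}$ be the tangent vector dual to $t_{ab}$. We choose two tangent vectors $\xi,\xi'$ of $R$ and a subcurve $Z$ as follows.
\begin{itemize}
\item If (a) fails for $Z$, let $\xi$ be dual to an odd coordinate of $R_Z$, and let $\xi'=0$.
\item If (c) fails, let $ab,a^*b^*\in M_0$ be the two nodes, with $a$ on $Z$. Let $\xi=\partial_{ab}-\partial_{a^*b^*}$ and $\xi'=0$.
\item If (b) fails for $Z$, take $ab,cd\in M_0$ in two distinct incident $\Cone$-sets, with $a,c$ on $Z$. Let $\xi=\partial_{ab}+\partial_{cd}$ and $\xi'=\partial_{a^*b}+\partial_{cd}$.
\end{itemize}
In each case $\xi$ factors through $R_{M_0}$ and $\xi'$ through some $R_M$, and they agree on $R^N$. They therefore give curves $\CC,\CC'$ over $k[\epsilon]$ and an isomorphism of their pairs. As linear forms on $Q_Z$, the vector $\xi$ is nonzero, and in the third case $\xi,\xi'$ are linearly independent.

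Use the notation of \eqref{eq:delta}, with $p_0$ general. Complete $\eta_0,\omega$ to a basis of $\EE$ by forms $\eta_1,\dots,\eta_{g-2}$ vanishing at $p_0$. Take affine coordinates $x=\omega/\eta_0$ and $y_i=\eta_i/\eta_0$. Formally near $\varphi(p_0)$, the model $\widehat\CC$ is the scheme-theoretic union of two graphs
\[
y=u(x),\qquad y=u(x)+\epsilon v(x),
\]
with $v\in k[[x]]^{g-2}$ and $\epsilon v_i(0)=\xi(\delta(\eta_i))$.

Given $h_1,\dots,h_{g-2}\in k[[x]]$, the ideal of this union contains an element of the form $h_0(x)+\sum h_i(x)y_i$, with $h_0\in k[\epsilon][[x]]$, if and only if $\sum h_iv_i=0$. So $\widehat\CC$ determines the span of $v$ over $k((x))$. Let $v'$ be the corresponding vector for $\CC'$. The $\delta(\eta_i)$ span $Q_Z$ by Proposition~\ref{prop:conjugate}(i). Hence either $v\neq0=v'$, or $v(0)$ and $v'(0)$ are linearly independent. In both cases the two canonical models differ.
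\end{proof}

\subsection{The differential, isomorphism schemes and coarse spaces}

\begin{corollary}\label{cor:kernel}
Let $C$ be $2$-connected and $\chara k\ne2$. The kernel of $d\bar t_g$ at $C$ has dimension $h+\sum_Z(g_Z-2)$, where $h$ is the number of $\Cone$-sets with two elements that are incident with two honest hyperelliptic subcurves.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:local}, the kernel consists of the tangent vectors of $R_{M_0}$ that kill all invariant variables. The odd coordinates of the rings $R_Z$ contribute $\sum_Z(g_Z-2)$. There is one further dimension for each $N$-orbit that contains two pairs of $M_0$. As in the preceding proof, these orbits correspond to the $\Cone$-sets counted by $h$.
\end{proof}

If the dual graph of $C$ is $3$-edge-connected, every $\Cone$-set has one element. Then $M_0$ is the only regluing, and the only possible honest hyperelliptic subcurve is $C$ itself. The next result extends the nonhyperelliptic case of the formula in \cite[Theorem~E]{APP} to families.

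\begin{corollary}\label{cor:isom}
Let $\CC,\CC'$ be stable curves over a locally noetherian $\mathbb Z[1/2]$-scheme. If the geometric fibers of $\CC$ are nonhyperelliptic with $3$-edge-connected dual graph, the natural morphism
\[
\Isom(\CC,\CC')\times\{\pm1\}\longrightarrow\Isom(A(\CC),A(\CC'))
\]
is an isomorphism.
\end{corollary}

\begin{proof}
It is surjective on geometric points by Lemma~\ref{lem:fiber}. It is injective on them because the canonical map is injective on the smooth locus, so an automorphism acting as $\pm1$ on differentials is the identity.

Here $N$ is trivial and $R=R_{M_0}$, so $\tau_{M_0}$ is surjective by Theorem~\ref{thm:local}. Let $\alpha$ be an isomorphism of pairs over an Artinian local ring with algebraically closed residue field, and let $\pm f_0$ be its reduction. By surjectivity, the two deformations of the closed fiber are isomorphic, so $f_0$ lifts uniquely. The lift induces $\pm\alpha$ by Corollary~\ref{cor:rigid}. Our morphism of finite schemes over the base is thus \'etale and bijective on geometric points, hence an isomorphism.
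\end{proof}

\begin{corollary}\label{cor:coarse}
Let $\chara k=0$, and let $\overline M_g^{\,\circ}\subseteq\overline M_g$ be the locus of $2$-connected curves. Its image in $\overline A_g$ is locally closed and seminormal. The Torelli map is an immersion on the locus of curves with $3$-edge-connected dual graph, and on all of $\overline M_g^{\,\circ}$ if $g\le4$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:fiber}, the open set $\overline M_g^{\,\circ}$ is a union of finite fibers of the proper map $\overline M_g\to\overline A_g$. So it is finite over its image, which is locally closed. Taking invariants under a finite group is exact in characteristic zero. By Theorem~\ref{thm:local}, the completed local ring of the image at $A(C)$ is therefore $(R^N)^{\Aut A(C)}$. This ring is seminormal, and seminormality descends from the completion \cite{GT}.

In characteristic zero, a finite bijective morphism from a variety onto a seminormal one is an isomorphism. The $3$-edge-connected locus is open, and each of its points is a whole fiber by Lemma~\ref{lem:fiber}. For $g\le4$ the map is injective on $\overline M_g^{\,\circ}$ by \cite[Section~5]{CV}. This proves both assertions.
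\end{proof}

\end{document}
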